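\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp rearrangement inequalities for positive dyadic shifts]{Sharp rearrangement inequalities for positive dyadic shifts and sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact Bellman function for the level sets of local positive dyadic shifts, linear or multilinear, when the whole distribution of the data is prescribed. We also solve the corresponding problem on the line for sparse operators with any Carleson constant, and deduce their exact weak-type $(p,p)$ norms for $1\le p<\infty$.
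\end{abstract}

\maketitle

\section{Introduction}

This article concerns the level sets of the positive dyadic shift
\[
\cA f=\sum_{J\in\cD(I)}\alpha_J\av{f}{J}\one_J .
\]
Here $I=[0,1)$, $\cD(I)$ is the family of its dyadic subintervals, $\av fJ$ is the mean of $f\ge0$ over $J$, and the numbers $\alpha_J\ge0$ have Carleson constant at most $1$, that is,
\[
\sum_{K\in\cD(J)}\alpha_K|K|\le |J|\qquad\text{for all }J\in\cD(I).
\]
We call $\sum_J\alpha_J|J|$ the \emph{mass} of $\alpha$.

Rey and Reznikov \cite{RR} found the supremum of $|\{\cA f>\lambda\}|$ when the mass of $\alpha$ and the mean of $f$ are given. We find it when the mass of $\alpha$ and the \emph{entire distribution} of $f$ are given. The argument applies equally to
\[
\cT\vec f=\sum_{J\in\cD(I)}\alpha_J\prod_{i=1}^m\av{f_i}{J}^{r_i}\,\one_J ,\qquad r_1,\dots,r_m>0,
\]
which is $\cA$ when $m=r_1=1$. We write $f^*$ for the right-continuous decreasing rearrangement of $f$, and $f^{**}(s)=\frac1s\int_0^sf^*$. Our main result is the following.

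\begin{theorem}\label{thm:main}
Let $F_1,\dots,F_m$ be nonnegative, nonincreasing, integrable functions on $(0,1)$, none of them zero, and let $0<A\le1$. Put $\psi=\prod_i(F_i^{**})^{r_i}$ and
\[
\Lambda(s)=\begin{cases}
\displaystyle\psi(s)+\int_s^A\psi(u)\,\frac{du}{u}&\text{if }0<s\le A,\\[10pt]
\displaystyle\frac As\,\psi(s)&\text{if }A\le s\le1.
\end{cases}
\]
Then for every $\lambda>0$,
\[
\sup\bigl|\{\cT\vec f>\lambda\}\bigr|=\begin{cases}\Lambda^{-1}(\lambda)&\text{if }\lambda\ge\Lambda(1),\\ 1&\text{otherwise.}\end{cases}
\]
The supremum is over all $f_i\ge0$ with $f_i^*=F_i$ a.e.\ and all sequences $\alpha$ of mass $A$ and Carleson constant at most $1$. Equivalently, $\sup(\cT\vec f)^*(s)=\Lambda(s)$ for $0<s<1$.
\end{theorem}

The function $\Lambda$ is continuous and strictly decreasing with $\Lambda(0+)=\infty$, so the inverse is well defined.

To recover the theorem of \cite{RR}, take $m=r_1=1$ and $\int F_1=t$. Then $\psi(s)\le t/s$, with equality for $s\ge\delta$ if $F_1$ is supported in $(0,\delta)$. For $\psi(s)=t/s$, the two branches of $\Lambda$ are $2t/s-t/A$ and $At/s^2$. Their inverses are
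\[
\frac{2At}{A\lambda+t}\qquad\text{and}\qquad\sqrt{\frac{At}{\lambda}},
\]
which are the expressions in \cite{RR}. Our bound is strictly smaller as soon as $|\{f>0\}|$ exceeds theirs.

In the linear case with $A=1$, an integration by parts turns Theorem \ref{thm:main} into
\begin{equation}\label{eq:calderon}
(\cA f)^*(s)\le\frac2s\int_0^sf^*(u)\,du+\int_s^1f^*(u)\,\frac{du}u-\int_0^1f^*(u)\,du,
\end{equation}
and this is best possible for each $f^*$ and each $s$ separately.

Behind the theorem is an inequality for the distribution function of $\cT\vec f$ (Lemma \ref{lem:main}). Among step functions, it characterizes the distribution functions that can occur (Proposition \ref{prop:converse}). It also gives exact norms, including those with a quasi-Banach target.

\begin{corollary}\label{cor:norms}
Let $R=\sum_ir_i$, let $1<p_i<\infty$, and let $1/q=\sum_ir_i/p_i$. Then
\begin{align}
\|\cT\vec f\|_{L^{1/R,\infty}}&\le\Bigl(1+\frac1R\Bigr)\prod_i\|f_i\|_{1}^{r_i},\label{eq:weak}\\
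\|\cT\vec f\|_{L^q}&\le q\prod_i\bigl(p_i'\|f_i\|_{p_i}\bigr)^{r_i},\label{eq:strong}
\end{align}
and both constants are sharp over the class of sequences with Carleson constant at most $1$.
\end{corollary}

Our second theorem treats coefficients in $\{0,1\}$. A family $\cS$ of dyadic intervals of $\mathbb R$ is \emph{$C$-Carleson} if $\sum_{K\in\cS,\,K\subseteq J}|K|\le C|J|$ for every dyadic $J$. The associated sparse operator is $\cA_\cS f=\sum_{J\in\cS}\av fJ\one_J$. For $C>1$ put
\[
n=\lfloor C\rfloor,\qquad\eta=1-\frac1C,\qquad\rho_1=\dots=\rho_n=1,\qquad\rho_k=\frac nC\,\eta^{\,n-k}\quad(k>n).
\]
For $C=2$ the sequence $(\rho_k)$ is $1,1,2,4,8,\dots$

\begin{theorem}\label{thm:sparse}
Let $C>1$, and let $F\ge0$ be nonincreasing on $(0,\infty)$ and integrable near $0$. Then for every $s>0$,
\[
\sup(\cA_\cS f)^*(s)=\sum_{k=1}^\infty F^{**}(\rho_ks),
\]
where the supremum is over all $f\ge0$ on $\mathbb R$ with $f^*=F$ a.e.\ and all $C$-Carleson families $\cS$.
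\end{theorem}

\begin{corollary}\label{cor:sparse}
Let $W=\sum_{k\ge1}\rho_k^{-1}\one_{(0,\rho_k)}$. For $1\le p<\infty$,
\[
\sup_{\cS\ C\text{-Carleson}}\|\cA_\cS\|_{L^p(\mathbb R)\to L^{p,\infty}(\mathbb R)}=\|W\|_{L^{p'}(0,\infty)}.
\]
For $p=1$ this equals $\lfloor C\rfloor+C(C-1)/\lfloor C\rfloor$. For $C=2$ and $p>1$ it equals
\[
\Bigl(3^{p'}+\frac1{1-2^{1-p'}}\Bigr)^{1/p'},
\]
which is $\sqrt{11}$ when $p=2$.
\end{corollary}

Several extensions of \cite{RR} are known, each for one class of data. Os\c{e}kowski \cite{O} studied the weak-type $(p,p)$ problem for $p>1$, and there is also an $L\log L$ variant (MR3733883). We know these two works only through the account in \cite{HRS}. In particular we claim no priority for the weak-type $(p,p)$ constant $(2^{p'}+p-1)^{1/p'}$, which follows from \eqref{eq:calderon} by H\"older's inequality.

For $2$-Carleson families, Holmes Fay, Rey and \v{S}kreb \cite{HRS} found the local Bellman function for characteristic functions. Holmes Fay, Pence, Small and Zhou \cite{HPSZ} found it for $L^1$ data and any power of the averages; the value $3$ in Corollary \ref{cor:sparse} for $C=2$, $p=1$ is theirs. Constant data are treated in \cite{AHHM}. Theorem \ref{thm:sparse} allows every distribution and every $C$. It is a statement on the line, so it does not contain the local formulas of those papers.

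Rearrangement estimates without sharp constants are known for a large class of operators, sparse operators included \cite{AABC}. The multilinear weak-type bound, apart from its sharp constant, appears in \cite{CR}. For $q\ge1$, \eqref{eq:strong} follows from the usual duality argument and Doob's inequality; the point here is the range $q<1$.

We do not solve a Bellman equation. The proof of Theorem \ref{thm:main} uses a differential inequality along level sets, in the spirit of Talenti \cite{T}. For the dyadic maximal operator, symmetrization principles with prescribed $f^*$ are due to Nikolidakis and Melas \cite{N,NM}, and our extremizers are of the nested type familiar from that theory. The proof of Theorem \ref{thm:sparse} uses an equilibrium measure, a classical tool for weak-type bounds (see \cite{QV}), and a piecewise linear function similar to those in \cite{HRS,HPSZ}.

In Section 2 we prove the upper bounds in Theorem \ref{thm:main} and Corollary \ref{cor:norms}. Section 3 contains the upper bound in Theorem \ref{thm:sparse}. In Section 4 we construct extremizing sequences and complete all the proofs.

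\section{The stopping technique}

Fix $\vec f$ with $f_i^*=F_i$, and a sequence $\alpha$ with Carleson constant at most $1$ and mass at most $A$. Write $g=\cT\vec f$ and $\sigma(v)=|\{g>v\}|$. For $J\in\cD(I)$ put
\[
c_J=\prod_i\av{f_i}J^{r_i},\qquad v_J^-=\sum_{K\supsetneq J}\alpha_Kc_K,\qquad v_J^+=v_J^-+\alpha_Jc_J,
\]
and for $v\ge0$ define the stopping family
\begin{equation}\label{eq:stop}
\cF_v=\{J:\ v_J^-\le v<v_J^+\}.
\end{equation}
These are the maximal intervals with $v_J^+>v$. They are pairwise disjoint, and their union is $\{g>v\}$.

\begin{lemma}[Main inequality]\label{lem:main}
For every $v\ge0$,
\begin{equation}\label{eq:main}
b(v):=\int_v^\infty\frac{\sigma(w)}{\psi(\sigma(w))}\,dw\le\min\bigl(A,\sigma(v)\bigr),
\end{equation}
where the integrand is $0$ when $\sigma(w)=0$.
\end{lemma}

\begin{proof}
Suppose $\sigma(w)>0$. Every $J\in\cF_w$ has $c_J>0$. The function $x\mapsto\prod_ix_i^{-r_i}$ is convex on $(0,\infty)^m$, being the exponential of a convex function. Jensen's inequality with the weights $|J|/\sigma(w)$ gives
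\[
\sum_{J\in\cF_w}\frac{|J|}{c_J}\ge\sigma(w)\prod_i\Bigl(\frac1{\sigma(w)}\int_{\{g>w\}}f_i\Bigr)^{-r_i}\ge\frac{\sigma(w)}{\psi(\sigma(w))}.
\]
Now integrate over $w>v$. A given $J$ belongs to $\cF_w$ for $w$ in an interval of length $\alpha_Jc_J$, and it contributes only if $v_J^+>v$. Hence
\[
b(v)\le\sum_{J:\ v_J^+>v}\alpha_J|J|.
\]
This sum is at most $A$. Each of its intervals lies in a member of $\cF_v$, so by the Carleson condition it is also at most $\sum_{J\in\cF_v}|J|=\sigma(v)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\lambda>0$ and $s=\sigma(\lambda)>0$, then $\lambda\le\Lambda(s)$.
\end{proposition}

\begin{proof}
Put
\[
\Gamma(z)=\int_0^z\frac{\psi(\max(s,u))}{\max(s,u)}\,du,\qquad0\le z\le1.
\]
This is an increasing $C^1$ function with $\Gamma(A)=\Lambda(s)$. For $0\le v\le\lambda$, Lemma \ref{lem:main} gives $\sigma(v)\ge\max(s,b(v))$. The function $b$ is absolutely continuous and $u/\psi(u)$ is increasing. Therefore, for a.e.\ $v\in(0,\lambda)$,
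\[
-b'(v)=\frac{\sigma(v)}{\psi(\sigma(v))}\ge\frac1{\Gamma'(b(v))}.
\]
Integrating, we get $\lambda\le\Gamma(b(0))-\Gamma(b(\lambda))\le\Gamma(A)$.
\end{proof}

This is the upper bound in Theorem \ref{thm:main}. It also gives \eqref{eq:weak}. Indeed, if $\|f_i\|_1=1$ for all $i$, then $\psi(s)\le s^{-R}$, and with $A=1$ we get $\Lambda(s)\le(1+1/R)s^{-R}$.

\begin{proof}[Proof of \eqref{eq:strong}]
By monotone convergence we may assume that $\alpha$ has finitely many nonzero terms, so that $g$ is bounded. We may also assume $g\ne0$. Consider the probability measure
\[
d\nu=q\|g\|_q^{-q}\,w^{q-1}\sigma(w)\,dw\qquad\text{on }(0,\|g\|_\infty)
\]
and the functions $\xi_i(w)=f_i^{**}(\sigma(w))\,w^{-q/p_i}$, which satisfy $\prod_i\xi_i^{r_i}=\psi(\sigma(w))/w$. Multiplying \eqref{eq:main} by $qv^{q-1}$ and integrating gives
\[
\int_0^\infty w^q\frac{\sigma(w)}{\psi(\sigma(w))}\,dw\le\|g\|_q^q,\qquad\text{that is,}\qquad\int\prod_i\xi_i^{-r_i}\,d\nu\le q.
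\]
On the other hand, as in the proof of Doob's inequality, the theorems of Fubini and H\"older give
\begin{align*}
\int\xi_i\,d\nu&=q\|g\|_q^{-q}\int_0^\infty w^{q/p_i'-1}\int_0^{\sigma(w)}f_i^*(u)\,du\,dw\\
&=p_i'\|g\|_q^{-q}\int_0^1f_i^*\,(g^*)^{q/p_i'}\le p_i'\|f_i\|_{p_i}\|g\|_q^{-q/p_i}.
\end{align*}
By Jensen's inequality,
\[
q\ge\prod_i\Bigl(\int\xi_i\,d\nu\Bigr)^{-r_i}\ge\|g\|_q\prod_i\bigl(p_i'\|f_i\|_{p_i}\bigr)^{-r_i}.\qedhere
\]
\end{proof}

\section{Finding the upper bound for sparse families}

Applied to a $C$-Carleson family, the previous section only gives the weak-type $(1,1)$ constant $2C$. To use the fact that the coefficients are $0$ or $1$, we first prove a sharp estimate for truncations of $\cA_\cS h$ with $h\in L^1$. We then apply it to the equilibrium measure of a level set.

Put $D=C(C-1)$ and, for $k\ge0$,
\[
a_k=\sum_{j\le k}\rho_j,\qquad w_k=\sum_{j>k}\frac1{\rho_j},\qquad\ell=w_0=n+\frac Dn,\qquad y_k=a_k(\ell-w_k).
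\]
Summing geometric series, we find
\begin{align}
&a_k=k,\quad w_k=\ell-k,\quad y_k=k^2&&(0\le k\le n),\label{eq:small}\\
&a_k=(C-1)\rho_{k+1}=\eta a_{k+1},\quad w_k=\frac C{\rho_{k+1}},\quad y_k=\ell a_k-D&&(k\ge n).\label{eq:large}
\end{align}

\begin{proposition}\label{prop:trunc}
Let $\cS$ be a finite $C$-Carleson family, let $0\le h\in L^1(\mathbb R)$, and put $u=\cA_\cS h$. For every integer $k\ge0$,
\[
\int\bigl(\min(u,\ell)-w_k\bigr)_+\le k\int h.
\]
\end{proposition}

The proof needs three lemmas. The \emph{children} of $J\in\cS$ are the maximal members of $\cS$ strictly contained in $J$. We write
\[
h(J)=\int_Jh,\qquad A_J=\sum_{K\in\cS,\,K\subseteq J}|K|,\qquad u_J=\sum_{K\in\cS,\,K\subseteq J}\av hK\one_K .
\]
Let $H:[0,\infty)\to[0,\infty)$ satisfy $H(y_k)=k$ and be affine on each $[y_k,y_{k+1}]$.

\begin{lemma}\label{lem:H}
The function $H$ is concave. If $1/C\le\zeta\le1$ and $y\ge1/\zeta$, then
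\[
1+H\bigl((1-\zeta)(y-1/\zeta)\bigr)\le H(y).
\]
\end{lemma}

\begin{proof}
For $y\ge1$ let
\[
\gamma(y)=\max_{1/C\le\zeta\le1}(1-\zeta)(y-1/\zeta)=\begin{cases}(\sqrt y-1)^2&\text{if }y\le C^2,\\ \eta(y-C)&\text{if }y\ge C^2.\end{cases}
\]
As a maximum of affine functions with slopes in $[0,1)$, $\gamma$ is convex and $1$-Lipschitz.

We claim that $\gamma(y_{k+1})=y_k$. For $k<n$ this follows from \eqref{eq:small}. For $k\ge n$, \eqref{eq:large} gives $y_{k+1}=y_k/\eta+C$. This is at least $C^2$ because $y_k\ge n^2>(C-1)^2$, and the claim follows.

The Lipschitz bound now gives $y_k-y_{k-1}\le y_{k+1}-y_k$, so $H$ is concave. If $y=(1-\theta)y_k+\theta y_{k+1}$ with $k\ge1$ and $0\le\theta\le1$, convexity gives $\gamma(y)\le(1-\theta)y_{k-1}+\theta y_k$. Hence $H(\gamma(y))\le H(y)-1$.
\end{proof}

For $z\ge0$ put $P(\mu,z)=\mu H(z/\mu)$ if $\mu>0$, and $P(0,z)=0$. The function $H$ is the minimum of its affine pieces. These have nonnegative coefficients, and their slopes tend to $0$. So $P$ is an infimum of linear forms with nonnegative coefficients. In particular it is superadditive and nondecreasing in each variable.

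\begin{lemma}\label{lem:local}
For $J\in\cS$ and $Y\ge0$ we have $\int_J\min(u_J,Y)\le P\bigl(h(J),A_JY\bigr)$.
\end{lemma}

\begin{proof}
We use induction on the number of members of $\cS$ inside $J$. We may assume $d=\av hJ>0$. Put $\zeta=|J|/A_J\in[1/C,1]$ and $y=A_JY/h(J)=Y/(\zeta d)$.

If $Y\le d$, the left side equals $h(J)\zeta y$, and $\zeta y\le\min(1,y)\le H(y)$.

If $Y>d$, then $y>1/\zeta$. Summing over the children $K$ of $J$ (there may be none), we obtain
\begin{align*}
\int_J\min(u_J,Y)&=h(J)+\sum_K\int_K\min(u_K,Y-d)\\
&\le h(J)+P\bigl(h(J),(A_J-|J|)(Y-d)\bigr)\\
&=h(J)\Bigl[1+H\bigl((1-\zeta)(y-1/\zeta)\bigr)\Bigr].
\end{align*}
By Lemma \ref{lem:H} this is at most $h(J)H(y)$.
\end{proof}

Lemma \ref{lem:local} controls what happens inside a stopping interval. The next lemma controls what happens above it. For $J\in\cS$ let $v_J^-=\sum_{K\in\cS,\,K\supsetneq J}\av hK$ and $v_J^+=v_J^-+\av hJ$, and define $\cF_w\subseteq\cS$ by \eqref{eq:stop}.

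\begin{lemma}\label{lem:cut}
For every $w>0$ we have $\sum_{J\in\cF_w}A_Jv_J^-\le D\int h$.
\end{lemma}

\begin{proof}
Let $\omega(0)=0$, and let $\omega(v)=\eta^j$ for $\eta^{j+1}w<v\le\eta^jw$, $j\in\mathbb Z$. Then $\omega$ is nondecreasing, $\omega(\eta v)=\eta\,\omega(v)$, and $\omega\le1$ on $[0,w]$. For $J\in\cS$ with $v_J^-\le w$ put
\[
X_J=\omega(v_J^-)\,v_J^-A_J+D\bigl(1-\omega(v_J^-)\bigr)h(J)\ge0.
\]

Suppose that $v_J^+\le w$, and write $v=v_J^-$, $v'=v_J^+$. Then $h(J)=(v'-v)|J|$. The children $K$ of $J$ satisfy $v_K^-=v'$, $\sum_KA_K=A_J-|J|$ and $\sum_Kh(K)\le h(J)$. Since $\omega(v')v'\ge\omega(v)v$ and $A_J\le C|J|$, we get
\begin{align*}
\frac1{|J|}\Bigl(\sum_KX_K-X_J\Bigr)&\le(C-1)\omega(v')v'-C\omega(v)v-D\bigl(\omega(v')-\omega(v)\bigr)(v'-v)\\
&=-C^2(v-\eta v')\bigl(\omega(v)-\omega(\eta v')\bigr)\le0.
\end{align*}
A maximal member $J$ of $\cS$ has $X_J=Dh(J)$. Iterating the last inequality down to $\cF_w$ therefore gives $\sum_{J\in\cF_w}X_J\le D\int h$.

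It remains to check that, for $J\in\cF_w$, the difference
\[
X_J-A_Jv_J^-=\bigl(1-\omega(v_J^-)\bigr)\bigl(Dh(J)-A_Jv_J^-\bigr)
\]
is nonnegative. If $\omega(v_J^-)=1$ it vanishes. Otherwise $v_J^-\le\eta w$, so that
\[
\av hJ>w-v_J^-\ge\frac wC\ge\frac{v_J^-}{C-1}.
\]
Hence $Dh(J)\ge C|J|v_J^-\ge A_Jv_J^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trunc}]
First let $k\ge n$. Write $w=w_k$ and $\kappa=(\ell-w)/(C\ell)$. By \eqref{eq:large}, $y_{k+1}-y_k=C\ell/w$ and $y_k=D(\ell-w)/w$. The affine piece of $H$ on $[y_k,y_{k+1}]$ thus gives
\[
P(\mu,z)\le(k-D\kappa)\mu+\frac{w}{C\ell}\,z,
\]
where $D\kappa\le C-1<k$.

The integrand in the proposition vanishes outside $\bigcup\cF_w$. On $J\in\cF_w$ it equals $\min(u_J,\ell-v_J^-)-(w-v_J^-)$. By Lemma \ref{lem:local} and $|J|\ge A_J/C$, its integral over $J$ is at most
\[
(k-D\kappa)h(J)+\frac w{C\ell}A_J(\ell-v_J^-)-\frac{A_J}C(w-v_J^-)=(k-D\kappa)h(J)+\kappa A_Jv_J^-.
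\]
Summing over $\cF_w$ and applying Lemma \ref{lem:cut} proves this case.

For $k<n$ we have $w_k=\ell-k$. Since distribution functions are nonincreasing, the integral equals
\[
\int_{\ell-k}^\ell|\{u>v\}|\,dv\le\frac kn\int_{\ell-n}^\ell|\{u>v\}|\,dv\le k\int h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sparse}]
Let $0<\lambda<(\cA_\cS f)^*(s)$, so that $E=\{\cA_\cS f>\lambda\}$ has measure greater than $s$. By monotone convergence we may assume that $\cS$ is finite. Keep only the intervals at which the partial sums of $\cA_\cS f$ first exceed $\lambda$, together with their ancestors in $\cS$. This does not change $E$, which is now the union of the minimal members of $\cS$.

For each $J\in\cS$ we construct $h_J\ge0$, supported in $E\cap J$, such that
\[
\sum_{K\in\cS,\,K\subseteq J}\av{h_J}K\one_K
\]
equals $1$ on $E\cap J$ and is at most $1$ everywhere. If $J$ is minimal, take $h_J=\one_J$. Otherwise let $\tilde h$ be the sum of the $h_K$ over the children of $J$, and take $h_J=\tilde h/(1+\av{\tilde h}J)$.

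Let $h$ be $\ell$ times the sum of the $h_J$ over the maximal $J\in\cS$. Put $u=\cA_\cS h$ and $\mu=\int h$. Then $h$ is supported in $E$, $u=\ell$ on $E$, and $u\le\ell$ everywhere. Proposition \ref{prop:trunc} gives
\[
\int(u-w_k)_+\le k\mu\qquad(k\ge0).
\]
Since $\ell-w_1=1$, the case $k=1$ shows that $\mu\ge|E|>s$.

Given $x>0$, let $k$ be the number of indices $j$ with $\rho_j\mu\le x$. With $W$ as in Corollary \ref{cor:sparse},
\[
\int_0^xu^*\le\int(u-w_k)_++xw_k\le k\mu+xw_k=\sum_j\min\Bigl(\mu,\frac x{\rho_j}\Bigr)=\int_0^xW(t/\mu)\,dt.
\]
By Hardy's lemma \cite[Chapter 2]{BS}, such an inequality for all $x$ implies $\int Fu^*\le\int F(t)W(t/\mu)\,dt$ for every nonnegative nonincreasing $F$. Using the symmetry of $\cA_\cS$ and the Hardy--Littlewood inequality $\int fu\le\int f^*u^*$, we conclude that
\[
\lambda\mu\le\int h\,\cA_\cS f=\int fu\le\int_0^\infty F(t)W(t/\mu)\,dt=\mu\sum_jF^{**}(\rho_j\mu).
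\]
Since $\mu>s$, it follows that $\lambda\le\sum_jF^{**}(\rho_js)$.
\end{proof}

\section{Optimality}

All our examples come from one construction. In it, $I$ may be any dyadic interval, and the $F_i$ are defined on $(0,|I|)$.

\begin{lemma}\label{lem:chain}
Let $|I|\ge t_1\ge\dots\ge t_N>0$, and let $\beta_1,\dots,\beta_N\ge0$ satisfy
\begin{equation}\label{eq:chain}
\sum_{k\ge j}\beta_kt_k\le Ct_j\qquad(1\le j\le N)
\end{equation}
for some $C\ge1$. Then there are functions $f_i$ on $I$ with $f_i^*=F_i$, and a sequence $\alpha$ with values in $\{0,\beta_1,\dots,\beta_N\}$, Carleson constant at most $C$ and $\sum_J\alpha_J|J|=\sum_j\beta_jt_j$, such that
\[
(\cT\vec f)^*=\sum_{j=1}^N\beta_j\psi(t_j)\one_{(0,t_j)}.
\]
\end{lemma}

\begin{proof}
Put $t_0=|I|$, $t_{N+1}=0$ and $\cG_0=\{I\}$. For $0\le j\le N$ and $J=[a,a+|J|)\in\cG_j$, let
\[
J'=\bigl[a,\,a+|J|\,t_{j+1}/t_j\bigr).
\]
Partition each $J'$ into at most countably many dyadic intervals strictly contained in $J$, and let $\cG_{j+1}$ consist of all the intervals so obtained. On $J\setminus J'$ let $\tau$ be the increasing affine bijection onto $[t_{j+1},t_j)$.

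This defines $\tau$ on $I$, and $\bigcup\cG_j=\{\tau<t_j\}$. By downward induction on $j$, the map $\tau$ sends normalized Lebesgue measure on each $J\in\cG_j$ to normalized Lebesgue measure on $[0,t_j)$. Hence $f_i=F_i\circ\tau$ satisfies $f_i^*=F_i$, and $\av{f_i}J=F_i^{**}(t_j)$ for $J\in\cG_j$.

Let $\alpha_J=\beta_j$ for $J\in\cG_j$, $1\le j\le N$, and let $\alpha_J=0$ otherwise. The formulas for $(\cT\vec f)^*$ and for the mass follow. For $J\in\cG_j$ with $j\ge1$,
\[
\sum_{K\subseteq J}\alpha_K|K|=\frac{|J|}{t_j}\sum_{k\ge j}\beta_kt_k\le C|J|.
\]
For any other dyadic interval, add these inequalities over the maximal members of $\cG_1\cup\dots\cup\cG_N$ that it contains.
\end{proof}

We first use the lemma to show that the main inequality loses no information.

\begin{proposition}\label{prop:converse}
Let $\sigma:[0,\infty)\to[0,1]$ be a nonincreasing, right-continuous step function with finitely many steps and bounded support. Then $\sigma$ satisfies \eqref{eq:main} if and only if it is the distribution function of $\cT\vec f$ for some $\vec f$ on $[0,1)$ with $f_i^*=F_i$ and some $\alpha$ of mass at most $A$ and Carleson constant at most $1$.
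\end{proposition}

\begin{proof}
One direction is Lemma \ref{lem:main}. For the other, let $\sigma=t_j>0$ on $[v_{j-1},v_j)$, where $0=v_0<\dots<v_N$, and $\sigma=0$ on $[v_N,\infty)$. Put $\beta_j=(v_j-v_{j-1})/\psi(t_j)$. Then $\sum_{k\ge j}\beta_kt_k=b(v_{j-1})\le\min(A,t_j)$, and Lemma \ref{lem:chain} applies with $C=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
It suffices to obtain $|\{\cT\vec f>\lambda\}|\ge s$ whenever $0<s\le1$ and $\lambda<\Lambda(s)$. We apply Lemma \ref{lem:chain} with $C=1$.

If $s\ge A$, take $N=1$, $t_1=s$ and $\beta_1=A/s$. The mass is $A$, and $\cT\vec f=\Lambda(s)$ on a set of measure $s$.

If $s<A$, take a partition $A=t_1>\dots>t_N=s$. Put $\beta_j=1-t_{j+1}/t_j$ for $j<N$, and $\beta_N=1$. Then \eqref{eq:chain} holds with equality and the mass is $A$. On a set of measure $s$,
\[
\cT\vec f=\psi(s)+\sum_{j<N}\frac{\psi(t_j)}{t_j}(t_j-t_{j+1}).
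\]
This tends to $\Lambda(s)$ as the mesh of the partition tends to $0$.
\end{proof}

\begin{proof}[Sharpness in Corollary \ref{cor:norms}]
For \eqref{eq:weak}, take $A=1$ and $F_i=\delta^{-1}\one_{(0,\delta)}$. Then
\[
\delta^R\Lambda(\delta)=1+\frac{1-\delta^R}R\longrightarrow1+\frac1R\qquad\text{as }\delta\to0,
\]
and Theorem \ref{thm:main} gives the claim.

For \eqref{eq:strong}, take $F_i(u)=u^{-\delta/p_i}$ with $0<\delta<1$. Then $\psi(u)=Mu^{-\delta/q}$, where $M=\prod_i(1-\delta/p_i)^{-r_i}$. Apply Lemma \ref{lem:chain} with $C=1$, $t_j=\theta^{j-1}$ and $\beta_j=1-\theta$. As $\theta\uparrow1$ and $\theta^N\to0$, the function $(\cT\vec f)^*(s)$ converges pointwise to
\[
\int_s^1\psi(u)\,\frac{du}u=\frac{Mq}\delta\bigl(s^{-\delta/q}-1\bigr).
\]
Also $\prod_i\|F_i\|_{p_i}^{r_i}=\|s^{-\delta/q}\|_{L^q(0,1)}$. By Fatou's lemma, the best constant is at least
\[
\frac{Mq}\delta\cdot\frac{\|s^{-\delta/q}-1\|_{L^q(0,1)}}{\|s^{-\delta/q}\|_{L^q(0,1)}},
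\]
which tends to $q\prod_i(p_i')^{r_i}$ as $\delta\uparrow1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sparse}]
Fix $N$ and $s'>s$, and choose a dyadic interval $I=[0,L)$ with $L\ge\rho_Ns'$. Apply Lemma \ref{lem:chain} with $m=r_1=1$, the restriction of $F$ to $(0,L)$, $t_j=\rho_{N+1-j}s'$ and $\beta_j=1$. Condition \eqref{eq:chain} reads $a_k\le C\rho_k$, which holds by \eqref{eq:small} and \eqref{eq:large}.

Extend $f$ by $F$ on $[L,\infty)$ and by $0$ on $(-\infty,0)$. Then $f^*=F$, the family $\cS=\{J:\alpha_J=1\}$ is $C$-Carleson, and
\[
(\cA_\cS f)^*(s)=\sum_{k\le N}F^{**}(\rho_ks').
\]
Let $s'\downarrow s$, and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
We have $\|g\|_{L^{p,\infty}}=\sup_ss^{1/p}g^*(s)$, and by H\"older's inequality
\[
s^{1/p}\sum_kF^{**}(\rho_ks)=s^{-1/p'}\int_0^\infty F(u)W(u/s)\,du\le\|W\|_{p'}\|F\|_p.
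\]
Equality holds at $s=1$ for $F=W^{p'-1}$ if $p>1$, and for $F=\one_{(0,1)}$ if $p=1$. Theorem \ref{thm:sparse} now gives the formula for the norm.

Finally, $\|W\|_\infty=\ell=n+D/n$. For $C=2$, the function $W$ equals $3$ on $(0,1)$ and $2^{-j}$ on $(2^j,2^{j+1})$ for $j\ge0$, which gives the stated value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHM} S. Aggarwal, S. Hernandez, I. Holmes Fay and J. Mackenzie, \emph{The height function of a sparse collection: a Bellman function approach}, arXiv:2510.00247.

\bibitem{AABC} E. Agora, J. Antezana, S. Baena-Miret and M. J. Carro, \emph{From weak type weighted inequality to pointwise estimate for the decreasing rearrangement}, arXiv:2402.05323.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{CR} J. M. Conde-Alonso and G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, arXiv:1409.4351.

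\bibitem{HPSZ} I. Holmes Fay, Z. H. Pence, J. F. Small and X. Zhou, \emph{The Bellman function for level sets of sparse operators}, arXiv:2506.12315.

\bibitem{HRS} I. Holmes Fay, G. Rey and K. A. \v{S}kreb, \emph{Sharp restricted weak-type estimates for sparse operators}, arXiv:2403.06751.

\bibitem{N} E. Nikolidakis, \emph{The geometry of the dyadic maximal operator}, arXiv:1109.4785.

\bibitem{NM} E. Nikolidakis and A. Melas, \emph{A sharp integral rearrangement inequality for the dyadic maximal operator and applications}, arXiv:1305.2521.

\bibitem{O} A. Os\c{e}kowski, article indexed as MR4203700, as cited in \cite{HRS}.

\bibitem{QV} S. Quinn and I. E. Verbitsky, \emph{A sublinear version of Schur's lemma and elliptic PDE}, arXiv:1702.02682.

\bibitem{RR} G. Rey and A. Reznikov, \emph{Extremizers and sharp weak-type estimates for positive dyadic shifts}, Adv. Math. 254 (2014); arXiv:1311.2046.

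\bibitem{T} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
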